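\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem*{thma}{{\bf Theorem A}}
\newtheorem*{thmb}{{\bf Theorem B}}
\newtheorem*{thmc}{{\bf Theorem C}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}{\mathcal}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\Cl}{\mathcal C}
\newcommand{\HC}{\mathcal H}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[Unimodality and reciprocity]{Unimodality and reciprocity for spin Kostka polynomials}
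\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that all spin fake degrees of the symmetric groups are unimodal, and that the spin coinvariant algebra has a hard Lefschetz property which is equivariant for the Hecke-Clifford algebra. The reason is an identity between spin fake degrees and Kronecker coefficients of staircase spin characters. The same method gives a reciprocity law for the spin $q,t$-Kostka polynomials at $t=-1$.
\end{abstract}

\keywords{Spin Kostka polynomials, fake degrees, unimodality, Schur $Q$-functions, Kronecker coefficients, Hecke-Clifford algebra, Macdonald polynomials}

\maketitle

\section{Introduction}

\subsection{}

The cohomology $H^\bullet(\mc B)$ of the flag variety of $GL_n(\C)$ carries a graded action of the symmetric group $S_n$, and it satisfies the hard Lefschetz theorem. These two structures are incompatible, as no nonzero class in $H^2(\mc B)$ is invariant. The graded multiplicities $f^\la(t)$ of the Specht modules, known as fake degrees, are the Kostka polynomials of weight $(1^n)$, and they need not be unimodal. For example, $f^{(2,2)}(t)=t^2+t^4$. Billey, Konvalinka and Swanson \cite[Conjecture 9.1]{BKS} conjectured the weaker property that the coefficients of each parity form a unimodal sequence.

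Wan and Wang \cite{WW} introduced the spin Kostka polynomials $K^-_{\xi\mu}(t)$ and their $q,t$-analogues. They showed that $K^-_{\xi\mu}(t)$ records graded multiplicities in the cohomology of a Springer fiber tensored with a Clifford algebra. For $\mu=(1^n)$ one obtains the \emph{spin fake degrees}, which have a product formula \cite{WW1, WW} and are palindromic (cf.\ \cite{BW}). Following a suggestion of Sagan, Wan and Wang asked whether all $K^-_{\xi\mu}(t)$ are palindromic. They also asked for a charge statistic, for vertex operators, and for a combinatorial theory of the $q,t$-analogues. Jing and Liu \cite{JL1, JL2} have settled the first three questions, the first in the negative, and have given tableau models for the $q,t$-analogues when $\mu_2\le 2$.

The goal of this paper is to show that the Clifford algebra removes the incompatibility described above: after tensoring with it, hard Lefschetz holds on every isotypic component. In particular, every spin fake degree is unimodal. For the basic spin representation the spin fake degree is
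$$
(1+t)(1+t^2)\cdots(1+t^{n-1}).
$$
The unimodality of this one polynomial is a well-known theorem. It was obtained by Hughes \cite{Hu} from orthogonal Lie algebras, by Stanley \cite{Sta} from the hard Lefschetz theorem for orthogonal Grassmannians, and by Odlyzko and Richmond \cite{OR} analytically. We have found no treatment of the other spin representations in the literature.

\subsection{}

Let $\mc P_n$ and $\SP_n$ be the sets of partitions and of strict partitions of $n$. Let $P_\xi=2^{-\ell(\xi)}Q_\xi$ be the Schur $P$-functions, and let $f^\nu_{\eta,\zeta}$ be the shifted Littlewood-Richardson coefficients, so that $P_\eta P_\zeta=\sum_\nu f^\nu_{\eta,\zeta}P_\nu$. Put $\rho_m=(m,m-1,\ldots,1)$. A strict partition $\xi\subseteq\rho_m$ is the same thing as a subset of $\{1,\ldots,m\}$, and we write $\rho_m\setminus\xi$ for the strict partition given by the complementary subset.

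We call a polynomial $\sum_{i=0}^N b_it^i$ \emph{$N$-unimodal} if
$$
b_i=b_{N-i}\ \text{ for all } i, \qquad 0\le b_0\le b_1\le\cdots\le b_{\lfloor N/2\rfloor}.
$$
For $\xi\in\SP_n$ we normalize the spin fake degree as $F_\xi(t)=2^{-\ell(\xi)}K^-_{\xi(1^n)}(t)$. By \cite[Theorem A(6)]{WW},
\begin{equation}\label{eq:hook}
F_\xi(t)=2^{-\ell(\xi)}\,t^{n(\xi)}\,(t;t)_n\prod_{(i,j)\in\xi^*}\frac{1+t^{j-i}}{1-t^{h^*_{ij}}}.
\end{equation}
Here $(t;t)_n=(1-t)\cdots(1-t^n)$, $n(\xi)=\sum_i(i-1)\xi_i$, and $h^*_{ij}$ are the hook lengths of the shifted diagram $\xi^*$. We denote by $*$ the Kronecker (internal) product of symmetric functions.

\begin{thma}
Let $\xi\in\SP_n$ and $N=\binom n2$, and write $F_\xi(t)=\sum_i b_it^i$.
\begin{enumerate}
\item We have
$$
F_\xi(t)=\sum_{\eta}f^{\rho_n\setminus\xi}_{\eta,\ \rho_{n-1}\setminus\eta}\;t^{|\eta|},
$$
where $\eta$ runs over the strict partitions contained in $\rho_{n-1}$.
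\item For $0\le i\le N/2$, the difference $b_i-b_{i-1}$ is the coefficient of $P_{\rho_n\setminus\xi}$ in the Kronecker product $P_{\rho_{n-1}}*s_{(N-i,i)}$.
\item The polynomial $F_\xi(t)$ is $N$-unimodal.
\item For every $\mu\in\mc P_n$, the specializations $K^-_{\xi\mu}(q,1)$ and $K^-_{\xi\mu}(1,t)$ of the spin $q,t$-Kostka polynomial are $n(\mu')$-unimodal and $n(\mu)$-unimodal, respectively.
\end{enumerate}
\end{thma}

Part (1) expresses a multiplicity for $S_n$ through the spin representations of the much larger group $S_N$. In the other direction, \eqref{eq:hook} and (2) give a product formula for the generating functions of a family of spin Kronecker coefficients. There are also consequences for the ordinary fake degrees; for instance, those of staircase shape are unimodal (Corollary~\ref{cor:ordinary}).

\subsection{}

Let $\Cl_n$ be the Clifford algebra on $n$ generators and $\HC_n=\Cl_n\rtimes\C S_n$ the Hecke-Clifford algebra. Its irreducible modules $D^\xi$ are indexed by $\xi\in\SP_n$. The \emph{spin coinvariant algebra} is the graded $\HC_n$-module $\Cl_n\otimes H^\bullet(\mc B)$. Since $N+n=|\rho_n|$, the algebra $\HC_N\otimes\HC_n$ acts on $D^{\rho_n}$. Our second result identifies the spin coinvariant algebra with a multiplicity space for this action.

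\begin{thmb}
Let $N=\binom n2$. There is an isomorphism of graded $\HC_n$-modules
$$
\Cl_n\otimes H^\bullet(\mc B)\;\cong\;\Hom_{\HC_N}\big(D^{\rho_{n-1}}\otimes(\C^2)^{\otimes N},\,D^{\rho_n}\big),
$$
where the grading on the right is by the weights of $\mathfrak{sl}_2$ on $(\C^2)^{\otimes N}$. Consequently the spin coinvariant algebra has an $\HC_n$-endomorphism $L$, raising the cohomological degree by $2$, such that
$$
L^{N-2i}:\ \Cl_n\otimes H^{2i}(\mc B)\longrightarrow\Cl_n\otimes H^{2N-2i}(\mc B)
$$
is bijective for all $0\le i\le N/2$.
\end{thmb}

\subsection{}

The spin Kostka polynomials form a rectangular matrix, with rows indexed by strict partitions and columns by all partitions. The $q,t$-analogues at $t=-1$ contain a square triangular matrix indexed by strict partitions alone. It has the orthogonality property of Hall-Littlewood functions, which was found to fail for the spin Hall-Littlewood functions in \cite[\S4.4]{WW}; see Lemma~\ref{lem:M}. For $\xi,\eta\in\SP_n$, set
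$$
a_{\xi\eta}(q)=\frac{K^-_{\eta\xi}(q,-1)}{K^-_{\xi\xi}(q,-1)}.
$$
We shall see that the denominator is nonzero, and that $a_{\xi\eta}(q)=0$ unless $\eta\le\xi$ in the dominance order.

\begin{thmc}
Fix $m\ge1$, and abbreviate $\xi^\vee=\rho_m\setminus\xi$. Let $\xi$ and $\zeta$ be strict partitions of $n$ contained in $\rho_m$, and let $\eta$ range over all such partitions.
\begin{enumerate}
\item The following reciprocity law holds:
$$
\sum_\eta a_{\xi\eta}(q)\,a_{\zeta^\vee\eta^\vee}(-q)=\delta_{\xi\zeta}.
$$
\item Suppose that $\xi=(m,m-1,\ldots,s+1,j)$ with $0\le j\le s<m$. Let $G_\eta(q)$ be the coefficient of $P_{\eta^\vee}(x)$ in $P_{\xi^\vee}(x_1,qx_1,x_2,qx_2,\ldots)$. Then $G_\eta(q)$ has integer coefficients and is $|\xi^\vee|$-unimodal, and
$$
a_{\xi\eta}(q)=2^{\ell(\eta)-\ell(\xi)}\,G_\eta(q)/G_\xi(q).
$$
\end{enumerate}
\end{thmc}

The case $\xi=(m)$ of (2) amounts to Theorem A(1)--(3). Part (2) shows that $a_{\xi\eta}(q)\ge0$ for $q>0$ and the shapes $\xi$ listed there. We have not been able to prove this positivity for arbitrary $\xi$, and we leave it as Question~\ref{q:pos}.

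\subsection{}

All three theorems follow from one vanishing theorem for Schur $P$-functions, Theorem~\ref{thm:vanish}. Two known ideas lie behind it. The first is to deduce unimodality from the nonnegativity of Kronecker coefficients with a two-row shape. Pak and Panova \cite{PP} did this for Gaussian binomial coefficients, using two rectangles; see also Vallejo \cite{Va}. The second is geometric. Staircase $P$-functions represent the loci where two maximal isotropic subspaces meet in large dimension (Pragacz and Ratajski \cite{PR}), and restricting such a class to the graph of Frobenius gives the class of a Deligne-Lusztig variety (cf.\ Kim \cite{Kim}). This picture suggested Theorem A(1), but our proofs are algebraic and do not depend on it.

\subsection{}

In Section~\ref{sec:LR} we prove the vanishing theorem and Theorem A(1). Section~\ref{sec:rep} brings in the Hecke-Clifford algebra, completes the proof of Theorem A, and proves Theorem B. In Section~\ref{sec:Mac} we study the spin Macdonald polynomials at $t=-1$, prove Theorem C, and list some open questions.

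\section{Spin fake degrees and shifted Littlewood-Richardson coefficients}\label{sec:LR}

In this section we recall what is needed about Schur $P$-functions and prove the vanishing theorem. Theorem A(1) will be its first application.

\subsection{Basics on Schur $P$-functions}

Let $\Ga=\Q[p_1,p_3,p_5,\ldots]$. We extend scalars by parameters $q,t$ without comment. We use $\la$-ring notation, so that $f[x\pm y]$ and $f[(1\pm t)x]$ are obtained from $f$ by the substitutions $p_r\mapsto p_r(x)\pm p_r(y)$ and $p_r\mapsto(1\pm t^r)p_r(x)$. The elements $q_r\in\Ga$ are defined by
\begin{equation}\label{eq:qr}
\sum_{r\ge0}q_ru^r=\exp\Big(2\sum_{r\text{ odd}}\frac{p_ru^r}{r}\Big),
\end{equation}
and $q_\la=q_{\la_1}q_{\la_2}\cdots$.

The following facts can be found in \cite[III, \S8]{Mac}. The $P_\xi$ and the $Q_\xi$, for $\xi$ strict, are dual bases for an inner product $\langle\,,\rangle$ on $\Ga$. The products of power sums are orthogonal for it, so the operators $f\mapsto f[(1\pm t)x]$ are self-adjoint. We have
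\begin{equation}\label{eq:tri}
P_\xi\in m_\xi+\sum_{\mu<\xi}\Z\,m_\mu,\qquad
Q_\xi\in q_\xi+\sum_{\eta>\xi,\ \eta\text{ strict}}\Z\,q_\eta .
\end{equation}
The coefficients $f^\nu_{\eta,\zeta}$ are nonnegative integers which vanish unless $\eta\subseteq\nu$, and
\begin{equation}\label{eq:cop}
Q_\nu[x+y]=\sum_{\eta,\zeta}f^\nu_{\eta,\zeta}\,Q_\eta(x)Q_\zeta(y).
\end{equation}

Fix $m\ge1$, and write $\eta^\vee=\rho_m\setminus\eta$. Let $I_m$ be the span of the $P_\nu$ with $\nu_1>m$. It is an ideal of $\Ga$, and by \eqref{eq:tri} it is generated by the $q_r$ with $r>m$. Define a linear form on $\Ga$, vanishing on $I_m$, by
$$
\int_m f=\langle f,Q_{\rho_m}\rangle .
$$
The ring $\Ga/I_m$ is the cohomology ring of a maximal orthogonal Grassmannian, the $P_\eta$ with $\eta\subseteq\rho_m$ are its Schubert classes, and Poincar\'e duality reads
\begin{equation}\label{eq:dual}
\int_m P_\eta P_\zeta=f^{\rho_m}_{\eta,\zeta}=\delta_{\zeta,\eta^\vee}\qquad(\eta,\zeta\subseteq\rho_m);
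\end{equation}
see \cite[\S6]{Pr}. Since $\ell(\eta)+\ell(\eta^\vee)=m$, it follows from \eqref{eq:cop} and \eqref{eq:dual} that
\begin{equation}\label{eq:stair}
P_{\rho_m}[(1+t)x]=\sum_{\eta\subseteq\rho_m}t^{|\eta|}P_\eta P_{\eta^\vee}.
\end{equation}

We write $\ka\cup\zeta$ for the partition formed by the parts of $\ka$ and of $\zeta$. Its conjugate is $\ka'+\zeta'$. Hence, for $|\zeta|=|\xi|$,
\begin{equation}\label{eq:union}
\ka\cup\zeta\ge\ka\cup\xi\iff\zeta\ge\xi .
\end{equation}
Likewise $\eta'+(\eta^\vee)'=\rho_m$, so that $\eta\mapsto\eta^\vee$ reverses the dominance order.

\subsection{A localization formula}

We need the usual fixed point formula for $\int_m$, and we include a proof. Put $d=|\rho_m|$. Let $S$ be the ring of symmetric polynomials over $\Q$ in $a=(a_1,\ldots,a_m)$, and let $B\subset S$ be the ring of symmetric polynomials in $a_1^2,\ldots,a_m^2$. Let $J\subset S$ be the ideal generated by the homogeneous elements of $B$ of positive degree. For $\ep\in\{\pm1\}^m$ write $\ep a=(\ep_1a_1,\ldots,\ep_ma_m)$. Set
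$$
E(a)=\prod_ia_i\prod_{i<j}(a_i+a_j),\qquad
\partial F=\sum_{\ep}\frac{F(\ep a)}{E(\ep a)}\quad(F\in S).
$$
Finally, let $\pi:\Ga\to S$ be the ring homomorphism with $\pi(p_r)=\frac12\sum_ia_i^r$ for $r$ odd.

\begin{lem}\label{lem:loc}
\begin{enumerate}
\item $\partial$ is a $B$-linear map $S\to B$ which lowers degrees by $d$.
\item $\pi(q_r)\equiv e_r(a)\pmod J$ for all $r$.
\item There is a constant $c\ne0$ with the following property. If $f\in\Ga$ and $F\in S$ are homogeneous of degree $d$, and $F\equiv\pi(f)\pmod J$, then $\partial F=c\int_mf$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W$ be the group of signed permutations of $a$. Then
$$
\partial F=\frac1{m!}\sum_{w\in W}w\left(\frac{F\prod_{i<j}(a_i-a_j)}{\prod_ia_i\prod_{i<j}(a_i^2-a_j^2)}\right).
$$
The denominator is anti-invariant and divides every anti-invariant polynomial. This proves (1). In particular, $\partial$ kills the elements of degree less than $d$, and the elements of $J$ of degree $d$.

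By \eqref{eq:qr},
$$
\sum_r\pi(q_r)u^r=\prod_i\Big(\frac{1+a_iu}{1-a_iu}\Big)^{1/2}=\prod_i(1+a_iu)\cdot\prod_i(1-a_i^2u^2)^{-1/2},
$$
which proves (2).

By (2) we have $\pi(I_m)\subseteq J$, so $\partial\pi$ kills the elements of $I_m$ of degree $d$. The only strict partition of $d$ with parts at most $m$ is $\rho_m$. Therefore $\partial\pi=c\int_m$ in degree $d$, for some constant $c$. By (2) again, $E\equiv\pi(f)\pmod J$ for some $f$ of degree $d$. As $\partial E=2^m$, we conclude that $c\ne0$.
\end{proof}

\subsection{The vanishing theorem}

\begin{thm}\label{thm:vanish}
Let $\ka$ and $\zeta$ be strict partitions with $|\ka|+|\zeta|=|\rho_m|$. Then
$$
\int_m P_\ka[(1+t)x]\,P_\zeta[(1-t)x]=0\qquad\text{unless}\quad\ka\cup\zeta\ge\rho_m .
$$
\end{thm}

\begin{proof}
For a partition $\la$ write $\la_{\le j}=\la_1+\cdots+\la_j$. Assume that $\ka\cup\zeta\not\ge\rho_m$, and choose $j\le m$ with
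\begin{equation}\label{eq:deficit}
(\ka\cup\zeta)_{\le j}<(\rho_m)_{\le j}.
\end{equation}
Let $\Phi=P_\ka[x+y]\,P_\zeta[x-y]\in\Ga\otimes\Ga$, and expand
$$
\Phi\equiv\sum_{\alpha,\beta\subseteq\rho_m}c_{\alpha,\beta}\,P_\alpha(x)P_\beta(y)\pmod{I_m\otimes\Ga+\Ga\otimes I_m}.
$$
Substituting $y=tx$ and using \eqref{eq:dual}, we see that the integral in the theorem equals $\sum_\alpha c_{\alpha,\alpha^\vee}t^{|\alpha^\vee|}$. By \eqref{eq:dual} again,
$$
c_{\alpha,\alpha^\vee}=\Big(\int_m\otimes\int_m\Big)\big(\Phi\cdot P_{\alpha^\vee}(x)P_\alpha(y)\big).
$$
In view of \eqref{eq:tri}, it is enough to show that
$$
T:=\Big(\int_m\otimes\int_m\Big)\big(\Phi\cdot q_\la(x)q_\mu(y)\big)=0
\qquad\text{for }\la\ge\alpha^\vee,\ \mu\ge\alpha .
$$

Consider the element $(\pi\otimes\pi)(\Phi)\cdot(e_\la\otimes e_\mu)$ of $S\otimes S$, which has total degree $2d$. Apply to it the linear map $F_1\otimes F_2\mapsto\partial F_1\cdot\partial F_2$. By Lemma~\ref{lem:loc}, only the component of bidegree $(d,d)$ contributes, and the result is $c^2T$. On the other hand, evaluating $\pi\otimes\pi$ at $(\ep a,\ep'a)$ sends $p_r(x)\pm p_r(y)$, for $r$ odd, to $\frac12\sum_i(\ep_i\pm\ep'_i)a_i^r$. This is the $r$th power sum of the variables $\ep_ia_i$ with $\ep_i=\pm\ep'_i$. Hence
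\begin{equation}\label{eq:sum}
c^2T=\sum_{\ep,\ep'}
\frac{P_\ka(\ep_ia_i:\ep_i=\ep'_i)\;P_\zeta(\ep_ia_i:\ep_i\ne\ep'_i)\;e_\la(\ep a)\,e_\mu(\ep'a)}{E(\ep a)\,E(\ep'a)} .
\end{equation}

We now bound the total degree of each summand in the variables $a_1,\ldots,a_j$. The two $P$-functions involve disjoint sets of variables, say $j_1$ and $j_2$ of $a_1,\ldots,a_j$, with $j_1+j_2=j$. By \eqref{eq:tri}, their product has degree at most
$$
\ka_{\le j_1}+\zeta_{\le j_2}\le(\ka\cup\zeta)_{\le j}.
$$
The polynomial $e_r$ has degree at most $\min(r,j)$ in these variables. So $e_\la(\ep a)e_\mu(\ep'a)$ has degree at most
$$
\la'_{\le j}+\mu'_{\le j}\le(\alpha^\vee)'_{\le j}+\alpha'_{\le j}=(\rho_m)_{\le j}.
$$
Each of $E(\ep a)$ and $E(\ep'a)$ has degree exactly $\sum_{i\le j}(m-i+1)=(\rho_m)_{\le j}$.

By \eqref{eq:deficit}, the numerator of every summand in \eqref{eq:sum} thus has smaller degree than its denominator. Fix a generic point $a$, multiply $a_1,\ldots,a_j$ by $u$, and let $u\to\infty$. Every summand tends to $0$, while the sum is constant. Therefore $T=0$.
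\end{proof}

\subsection{A formula for the spin fake degrees}

Let $\varphi$ be the ring homomorphism from symmetric functions to $\Ga$ given by $\varphi(p_r)=2p_r$ for $r$ odd and $\varphi(p_r)=0$ for $r$ even. It satisfies $\varphi(h_r)=\varphi(e_r)=q_r$, and it commutes with the substitutions $x\mapsto(1-t)^{\pm1}x$. By \cite[Theorem 4.4(1)]{WW}, the function $\sum_\xi K^-_{\xi\mu}(t)P_\xi$ is the image under $\varphi$ of the transformed Hall-Littlewood function indexed by $\mu$. For $\mu=(1^n)$ the latter is $(t;t)_n\,e_n[x/(1-t)]$. Thus
\begin{equation}\label{eq:gen}
\sum_{\xi\in\SP_n}F_\xi(t)\,Q_\xi(x)=(t;t)_n\;q_n[x/(1-t)] .
\end{equation}

\begin{proof}[Proof of Theorem A(1)]
Take $m=n$, and define
$$
Z=\sum_{\xi\in\SP_n}Z_\xi(t)\,Q_\xi,\qquad Z_\xi(t)=\int_nP_{\rho_{n-1}}[(1+t)x]\,P_\xi .
$$
By \eqref{eq:dual}, $Z_\xi(t)$ is the coefficient of $P_{\rho_n\setminus\xi}$ in $P_{\rho_{n-1}}[(1+t)x]$. By \eqref{eq:stair} for $\rho_{n-1}$, this is the right hand side of Theorem A(1).

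For $\zeta\in\SP_n$, self-adjointness gives
$$
\langle Z[(1-t)x],P_\zeta\rangle=\langle Z,P_\zeta[(1-t)x]\rangle=\int_nP_{\rho_{n-1}}[(1+t)x]\,P_\zeta[(1-t)x].
$$
By Theorem~\ref{thm:vanish} and \eqref{eq:union}, this vanishes unless $\zeta=(n)$. Hence $Z[(1-t)x]$ is a multiple of $Q_{(n)}=q_n$, and $Z$ is a multiple of \eqref{eq:gen}. To find the multiple we compare the coefficients of $Q_{(n)}$. Since $\rho_n\setminus(n)=\rho_{n-1}$, formulas \eqref{eq:dual} and \eqref{eq:hook} give
$$
Z_{(n)}(t)=\sum_{\eta\subseteq\rho_{n-1}}t^{|\eta|}=\prod_{i=1}^{n-1}(1+t^i)=F_{(n)}(t).
$$
Therefore $Z_\xi=F_\xi$ for all $\xi$.
\end{proof}

\begin{example}
Let $\xi=(3,1)$, so that $\rho_4\setminus\xi=(4,2)$. The coefficient of $P_{(4,2)}$ in the products
$$
P_{(3,2,1)},\qquad P_{(1)}P_{(3,2)},\qquad P_{(2)}P_{(3,1)},\qquad P_{(3)}P_{(2,1)}
$$
is $0$, $1$, $2$ and $1$, respectively. Each product arises from two of the eight partitions $\eta\subseteq\rho_3$. Hence $F_{(3,1)}(t)=t+2t^2+2t^3+2t^4+t^5$, in agreement with \eqref{eq:hook}.
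\end{example}

\section{Spin fake degrees and representation theory}\label{sec:rep}

In this section we interpret Theorem A(1) in terms of Kronecker products, and deduce the unimodality and Lefschetz statements.

\subsection{The characteristic map}

Modules over $\HC_n$ are finite dimensional and $\Z_2$-graded. Homomorphisms, and in particular isomorphisms, are not required to be even. For an $\HC_n$-module $M$, let $\ch^-M$ be the Frobenius characteristic of its restriction to $S_n$. We shall use the following facts; see \cite[\S3.2 and \S4.1]{WW} and \cite{Kle}. The algebra $\HC_n$ is semisimple, and
\begin{equation}\label{eq:chD}
\ch^-D^\xi=2^{-\lfloor\ell(\xi)/2\rfloor}Q_\xi,\qquad
\dim\Hom_{\HC_n}(M,M')=\langle\ch^-M,\ch^-M'\rangle .
\end{equation}
The map $\ch^-$ takes induction from $\HC_k\otimes\HC_l$ to $\HC_{k+l}$ into multiplication. For an $S_n$-module $U$ with Frobenius characteristic $\ch U$, we have $\ch^-(\Cl_n\otimes U)=\varphi(\ch U)$.

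If $M$ is an $\HC_n$-module and $U$ is an $S_n$-module, then $M\otimes U$ is an $\HC_n$-module, with $\Cl_n$ acting on the first factor and $S_n$ acting diagonally. By the definition of $\ch^-$,
\begin{equation}\label{eq:tensor}
\ch^-(M\otimes U)=\ch^-M*\ch U .
\end{equation}

\subsection{Kronecker products and unimodality}

A polynomial is $N$-unimodal exactly when it is a nonnegative linear combination of the polynomials
$$
s_{(N-i,i)}(1,t)=t^i+t^{i+1}+\cdots+t^{N-i},\qquad 0\le i\le N/2 .
$$
So a sum of $N$-unimodal polynomials is $N$-unimodal. By the Clebsch-Gordan rule, the product of an $N$-unimodal and an $N'$-unimodal polynomial is $(N+N')$-unimodal.

\begin{lem}\label{lem:kron}
Let $\ka,\nu\in\SP_N$. Then
$$
\langle P_\ka[(1+t)x],Q_\nu\rangle=\sum_{0\le i\le N/2}\langle P_\ka*s_{(N-i,i)},Q_\nu\rangle\,(t^i+\cdots+t^{N-i}),
$$
and this is an $N$-unimodal polynomial with integer coefficients.
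\end{lem}

\begin{proof}
The formula is the case $y=(1,t)$ of the identity $f[xy]=\sum_\la(f*s_\la)(x)\,s_\la(y)$; cf.\ \cite[I, \S7]{Mac}. By \eqref{eq:chD} and \eqref{eq:tensor}, $P_\ka*s_\la$ is a positive multiple of the characteristic of the $\HC_N$-module $D^\ka\otimes S^\la$, where $S^\la$ is the Specht module. Hence $\langle P_\ka*s_\la,Q_\nu\rangle\ge0$. Integrality follows from \eqref{eq:tri}, since the monomial coefficients of $P_\ka[(1+t)x]$ lie in $\Z[t]$.
\end{proof}

Let $J_\mu(x;q,t)$ be the integral form of the Macdonald polynomial, and put
$$
H_\mu(x;q,t)=J_\mu[x/(1-t);q,t]=\sum_\la K_{\la\mu}(q,t)\,s_\la(x).
$$
The $K_{\la\mu}(q,t)$ are polynomials in $q$ and $t$; see \cite{Hai}. Following \cite[\S4.3]{WW}, the spin Macdonald polynomials and the spin $q,t$-Kostka polynomials are defined by
\begin{equation}\label{eq:spinMac}
H^-_\mu(x;q,t)=\varphi\big(H_\mu(x;q,t)\big)=\sum_\xi K^-_{\xi\mu}(q,t)\,P_\xi(x).
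\end{equation}

\begin{proof}[Proof of Theorem A(2)--(4)]
The proof of Theorem A(1) shows that
\begin{equation}\label{eq:FP}
F_\xi(t)=\langle P_{\rho_{n-1}}[(1+t)x],\,Q_{\rho_n\setminus\xi}\rangle .
\end{equation}
Parts (2) and (3) now follow from Lemma~\ref{lem:kron}.

For (4), we use the known specialization (cf.\ \cite[VI, \S8]{Mac}, \cite[\S3.5]{Hai})
$$
H_\mu(x;q,1)=\prod_i(q;q)_{\mu_i}\,h_{\mu_i}[x/(1-q)].
$$
Applying $\varphi$ and using \eqref{eq:gen}, we obtain
$$
H^-_\mu(x;q,1)=\prod_i\Big(\sum_{\eta\in\SP_{\mu_i}}F_\eta(q)\,Q_\eta\Big).
$$
A product of $Q$-functions is a nonnegative combination of $P$-functions. So (3) shows that $K^-_{\xi\mu}(q,1)$ is $n(\mu')$-unimodal, since $n(\mu')=\sum_i\binom{\mu_i}2$. Finally, $K_{\la\mu}(q,t)=K_{\la'\mu'}(t,q)$ by \cite[VI, (8.15)]{Mac}, and $\varphi(s_\la)=\varphi(s_{\la'})$. Hence $K^-_{\xi\mu}(q,t)=K^-_{\xi\mu'}(t,q)$, which gives the statement for $K^-_{\xi\mu}(1,t)$.
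\end{proof}

\subsection{The Lefschetz property}

\begin{proof}[Proof of Theorem B]
For $0\le i\le N$, let $U_i\subset(\C^2)^{\otimes N}$ be spanned by the standard basis tensors in which the second basis vector of $\C^2$ occurs $i$ times. It is an $S_N$-module with characteristic $h_ih_{N-i}$. Put
$$
V_i=\Hom_{\HC_N}\big(D^{\rho_{n-1}}\otimes U_i,\,D^{\rho_n}\big),
$$
an $\HC_n$-module by the usual sign rule. For an $\HC_n$-module $M$, adjunction gives
\begin{align*}
\dim\Hom_{\HC_n}(M,V_i)
&=\dim\Hom_{\HC_N\otimes\HC_n}\big((D^{\rho_{n-1}}\otimes U_i)\boxtimes M,\,D^{\rho_n}\big)\\
&=\big\langle(\ch^-D^{\rho_{n-1}}*h_ih_{N-i})\cdot\ch^-M,\ \ch^-D^{\rho_n}\big\rangle .
\end{align*}
By \eqref{eq:chD},
$$
\ch^-D^{\rho_{n-1}}=2^{\lfloor n/2\rfloor}P_{\rho_{n-1}},\qquad\ch^-D^{\rho_n}=2^{-\lfloor n/2\rfloor}Q_{\rho_n}.
$$
Moreover $\sum_it^i(f*h_ih_{N-i})=f[(1+t)x]$ for $f$ of degree $N$. Therefore
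$$
\sum_it^i\,\langle\ch^-M,\ch^-V_i\rangle=\int_nP_{\rho_{n-1}}[(1+t)x]\cdot\ch^-M .
$$
As $M$ is arbitrary, \eqref{eq:dual} and \eqref{eq:FP} show that $\sum_it^i\ch^-V_i=\sum_\xi F_\xi(t)Q_\xi$.

The graded Frobenius characteristic of $H^\bullet(\mc B)$ is $(t;t)_nh_n[x/(1-t)]$, where $t^i$ marks $H^{2i}(\mc B)$. By \eqref{eq:gen}, its image under $\varphi$ is also $\sum_\xi F_\xi(t)Q_\xi$. Hence $V_i\cong\Cl_n\otimes H^{2i}(\mc B)$ for every $i$.

The action of $\mathfrak{sl}_2$ on $(\C^2)^{\otimes N}$ commutes with $S_N$. It induces an action on $\bigoplus_iV_i$ which commutes with $\HC_n$, and the $V_i$ are its weight spaces. We take for $L$ the Chevalley generator that maps $V_i$ to $V_{i+1}$.
\end{proof}

\subsection{Ordinary fake degrees}

Recall that $f^\la(t)=(t;t)_n\,s_\la(1,t,t^2,\ldots)$ for $\la\in\mc P_n$. By \cite[Theorem 9.3]{St} and \cite[III, (8.17)]{Mac}, we can write
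\begin{equation}\label{eq:g}
\varphi(s_\la)=\sum_{\xi\ge\la}g_{\xi\la}Q_\xi,\qquad g_{\xi\la}\in\Z_{\ge0}.
\end{equation}

\begin{cor}\label{cor:ordinary}
Let $\la\in\mc P_n$ and $N=\binom n2$.
\begin{enumerate}
\item The polynomial $f^\la(t)\prod_{(i,j)\in\la}(1+t^{j-i})$ is $N$-unimodal.
\item If $\la$ is a staircase, then $f^\la(t)$ itself is $N$-unimodal.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{eq:gen} and the Cauchy identity, $F_\xi(t)=(t;t)_nP_\xi(1,t,t^2,\ldots)$. By \cite[I, \S3, Example 3]{Mac}, the polynomial in (1) is $(t;t)_n$ times the value of $\varphi(s_\la)$ at $(1,t,t^2,\ldots)$. So it equals $\sum_\xi2^{\ell(\xi)}g_{\xi\la}F_\xi(t)$. For (2), we have $s_{\rho_r}=P_{\rho_r}$ by \cite[III, \S8, Example 3]{Mac}, and hence $f^{\rho_r}(t)=F_{\rho_r}(t)$. Both claims now follow from Theorem A(3).
\end{proof}

\section{Spin Macdonald polynomials at $t=-1$}\label{sec:Mac}

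In this section we apply the vanishing theorem to an arbitrary strict partition $\ka$ and prove Theorem C.

\subsection{An orthogonal basis of $\Ga$}

For $t=-1$, the substitution $p_r\mapsto(1-t^r)p_r$ is the map $\varphi$. Hence \eqref{eq:spinMac} gives
\begin{equation}\label{eq:HJ}
H^-_\mu(x;q,-1)=J_\mu(x;q,-1).
\end{equation}
The next lemma is a direct specialization of Macdonald's theory. It is related to the simplest case of the wheel conditions in \cite{FJMM}. We write $\mathrm{arm}(s)$ and $\mathrm{leg}(s)$ for the arm and leg lengths of a cell $s$ in an ordinary Young diagram.

\begin{lem}\label{lem:M}
Let $\xi\in\SP_n$. Then
$$
K^-_{\xi\xi}(q,-1)=\prod_{s\in\xi}\big(1+(-1)^{\mathrm{leg}(s)}q^{\mathrm{arm}(s)}\big)\ne0 .
$$
The functions $M_\xi(x;q)=\sum_\eta a_{\xi\eta}(q)P_\eta(x)$ have the following properties.
\begin{enumerate}
\item $M_\xi$ is a combination of the $P_\eta$ with $\eta\le\xi$.
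\item $M_\xi[(1-q)x;q]$ is a combination of the $Q_\eta$ with $\eta\ge\xi$, and the coefficient of $Q_\xi$ is nonzero.
\item An element of $\Ga$ that satisfies the two support conditions in {\rm(1)} and {\rm(2)} is a multiple of $M_\xi$.
\item $\langle M_\xi[(1-q)x;q],\,M_\zeta(x;q)\rangle=0$ for $\zeta\ne\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[VI, \S8]{Mac}, $J_\xi(x;q,t)$ is a combination of the $m_\mu$ with $\mu\le\xi$, and the coefficient of $m_\xi$ is $\prod_s(1-q^{\mathrm{arm}(s)}t^{\mathrm{leg}(s)+1})$. Since $\xi$ is strict, a cell with arm $0$ has leg $0$. So this product does not vanish at $t=-1$. The formula for $K^-_{\xi\xi}(q,-1)$ and part (1) now follow from \eqref{eq:HJ} and \eqref{eq:tri}.

By the orthogonality of Macdonald polynomials, $H_\xi[(1-q)x;q,t]$ is orthogonal for the Hall inner product to $J_\mu(x;q,t)$ for all $\mu\ne\xi$. As $s_\la$ is a combination of the $J_\mu$ with $\mu\le\la$, it follows that $H_\xi[(1-q)x;q,t]$ is a combination of the $s_\la$ with $\la\ge\xi$. Setting $t=-1$, applying $\varphi$ and using \eqref{eq:g}, we obtain the support condition in (2). The $M_\xi$ form a basis by (1), and the substitution $x\mapsto(1-q)x$ is invertible. So the triangular matrix in (2) is invertible, and its diagonal entries are nonzero.

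Let $f$ be as in (3). By (1) we can write $f=\sum_{\eta\le\xi}c_\eta M_\eta$. If $\eta$ is minimal subject to $c_\eta\ne0$, then $Q_\eta$ occurs in $f[(1-q)x]$ by (2), whence $\eta=\xi$. This proves (3).

By (1) and (2), the inner product in (4) vanishes unless $\xi\le\zeta$. It is symmetric in $\xi$ and $\zeta$, and (4) follows.
\end{proof}

\subsection{Reciprocity}

Fix $m$, and let $\xi\subseteq\rho_m$ be a strict partition of $n$. Put $\ka=\xi^\vee$ and
$$
\Psi=M_\ka[(1+q)x;-q].
$$
Only odd power sums occur in $\Ga$, and $1+q^r=1-(-q)^r$ for $r$ odd. So Lemma~\ref{lem:M}(2) and (4), with $q$ replaced by $-q$, apply to $\Psi$.

\begin{thm}\label{thm:PD}
There is a nonzero $C\in\Q(q)$ such that, for all $\eta\in\SP_n$ contained in $\rho_m$,
$$
2^{\ell(\eta)}\,\langle\Psi,Q_{\eta^\vee}\rangle=C\,a_{\xi\eta}(q).
$$
\end{thm}

\begin{proof}
Define
$$
Z=\sum_{\eta\in\SP_n}\Big(\int_m\Psi P_\eta\Big)Q_\eta .
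$$
The coefficient of $Q_\eta$ is zero if $\eta\not\subseteq\rho_m$. Otherwise it equals $\langle\Psi,Q_{\eta^\vee}\rangle$, by \eqref{eq:dual}. By Lemma~\ref{lem:M}(2), it vanishes unless $\eta^\vee\ge\ka$, that is, unless $\eta\le\xi$, and it is nonzero for $\eta=\xi$.

For $\zeta\in\SP_n$, self-adjointness and Lemma~\ref{lem:M}(1) give
$$
\langle Z[(1-q)x],P_\zeta\rangle=\sum_{\nu\le\ka}a_{\ka\nu}(-q)\int_mP_\nu[(1+q)x]\,P_\zeta[(1-q)x].
$$
If this is nonzero, then Theorem~\ref{thm:vanish} yields $\nu\le\ka$ such that
$$
\ka\cup\zeta\ge\nu\cup\zeta\ge\rho_m=\ka\cup\xi .
$$
By \eqref{eq:union}, this forces $\zeta\ge\xi$. Lemma~\ref{lem:M}(3) now shows that $Z=CM_\xi$ with $C\ne0$. The theorem follows by comparing the coefficients of $P_\eta$.
\end{proof}

\begin{proof}[Proof of Theorem C]
(1) For $\zeta=\xi$, a nonzero term requires $\eta\le\xi$ and $\eta^\vee\le\xi^\vee$. So only $\eta=\xi$ contributes, and the sum is $1$.

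Let $\zeta\ne\xi$. Every strict partition $\nu\le\zeta^\vee$ is contained in $\rho_m$, and so has the form $\eta^\vee$. Using Lemma~\ref{lem:M}(4), Theorem~\ref{thm:PD} and $\ell(\eta)+\ell(\eta^\vee)=m$, we obtain
\begin{align*}
0=\langle\Psi,M_{\zeta^\vee}(x;-q)\rangle
&=\sum_\eta a_{\zeta^\vee\eta^\vee}(-q)\,2^{-\ell(\eta^\vee)}\langle\Psi,Q_{\eta^\vee}\rangle\\
&=2^{-m}C\sum_\eta a_{\xi\eta}(q)\,a_{\zeta^\vee\eta^\vee}(-q).
\end{align*}

(2) Here $\ka$ is obtained from $\rho_s$ by deleting at most one part. Hence $\ka_k\ge\ka_i-(k-i)-1$ for all $k>i$, where zero parts are included. We claim that there is no strict partition $\nu<\ka$. Otherwise, let $i$ be the first index with $\nu_i\ne\ka_i$. Then $\nu_i<\ka_i$, and for $k>i$ we have
$$
\nu_k\le\max\big(0,\ \nu_i-(k-i)\big)\le\ka_k .
$$
This contradicts $|\nu|=|\ka|$.

By the claim and Lemma~\ref{lem:M}(1), we have $M_\ka=P_\ka$. Therefore $\langle\Psi,Q_{\eta^\vee}\rangle=G_\eta(q)$. The assertions now follow from Theorem~\ref{thm:PD} and Lemma~\ref{lem:kron}.
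\end{proof}

\begin{example}
Let $m=4$. For $\xi=(4)$, the $G_\eta$ are the spin fake degrees
$$
F_{(4)}(q)=(1+q)(1+q^2)(1+q^3),\qquad F_{(3,1)}(q)=q(1+q)^2(1+q^2).
$$
For $\xi=(4,2)$, we have $\xi^\vee=(3,1)$ and
$$
G_{(4,2)}(q)=(1+q)^2(1+q+q^2),\qquad G_{(3,2,1)}(q)=q(1+q)^2 .
$$
Theorem C(2) then gives
$$
a_{(4)(3,1)}(q)=\frac{2q}{1-q+q^2},\qquad a_{(4,2)(3,2,1)}(q)=\frac{2q}{1+q+q^2}.
$$
Thus $a_{(4)(3,1)}(q)+a_{(4,2)(3,2,1)}(-q)=0$, as required by Theorem C(1).
\end{example}

\subsection{Discussions and open questions}

\begin{rem}
Theorem A fails under two natural changes. For the Weyl group of type $B_n$, the spin fake degree of the basic spin module is a constant times $(1+t)(1+t^3)\cdots(1+t^{2n-1})$ (see \cite{BW}), which is not unimodal for $n\ge2$. Also $K^-_{(2,1)(2,1)}(q,t)=4(1+qt)$, so Theorem A(4) does not extend to the specialization $t=q$.
\end{rem}

The isomorphism in Theorem B was obtained by comparing characters, and so the operator $L$ is not canonical.

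\begin{question}
Is there a natural choice of $L$, given by an explicit formula in the generators of $\Cl_n\otimes\C[x_1,\ldots,x_n]$ and their derivatives?
\end{question}

Haglund conjectured that the Macdonald polynomials at $t=q^k$ are Schur positive after a suitable normalization; see \cite{Yoo}. Theorem C(2) suggests a spin counterpart.

\begin{question}\label{q:pos}
Is $a_{\xi\eta}(q)\ge0$ for $q>0$ and all strict partitions $\xi$ and $\eta$ of the same size?
\end{question}

For general $\mu$, the polynomial $K^-_{\xi\mu}(t)$ is not palindromic \cite{JL2}, so it is not the character of a single $\mathfrak{sl}_2$-module. This does not rule out unimodality.

\begin{question}
For which $\xi$ and $\mu$ do the coefficients of $K^-_{\xi\mu}(t)$ form a unimodal sequence?
\end{question}

\end{document}
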